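# A short self-contained proof of the linear scale in metric cotype for nonnegative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhang proved that the optimal universal scale in the metric cotype 2 inequality for Alexandrov spaces of nonnegative curvature has order $n$. Their proof rests on the snowflake universality of $\mathcal P_2(\mathbb R^3)$ and on the Lang–Schroeder inequality. We give a short proof that starts from the definition of nonnegative curvature. Snowflake universality is replaced by one group homomorphism into a flat torus, and the Lang–Schroeder inequality is proved by two telescoping sums.

## 1. Introduction

A complete geodesic space $(X,d)$ is CBB(0), or has nonnegative curvature, if
$$
d(y,w)^2+\tfrac14 d(a,b)^2\ \ge\ \tfrac12 d(y,a)^2+\tfrac12 d(y,b)^2 \tag{1}
$$
for all $a,b,y\in X$ and every midpoint $w$ of $a,b$.

Let $K(n,m)$ be the least constant $K$ such that every map $f$ from $\mathbb Z_{2m}^n$ to a CBB(0) space satisfies
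$$
\sum_{j=1}^n \mathbb E\, d\big(f(x+me_j),f(x)\big)^2\ \le\ K m^2\,\mathbb E\, d\big(f(x+\varepsilon),f(x)\big)^2 . \tag{2}
$$
Here $x\in\mathbb Z_{2m}^n$ and $\varepsilon\in\{-1,1\}^n$ are independent and uniform. This is the metric cotype 2 inequality of Mendel and Naor [MN], in the form used in [EMN]. Let $m(n,\gamma)$ be the least even $m\ge 2$ with $K(n,m)\le\gamma^2$.

**Theorem.** *Let $n\ge1$.*

*(i) For every even $m\ge2$, we have $K(n,m)\ge n/m$.*

*(ii) For $m=2,4,8,\dots$, we have $K(n,m)\le 1+2(n-1)/m$.*

*Consequently $m(n,\gamma)\asymp n$ for every fixed $\gamma>1$. More precisely,*
$$
\frac n{\gamma^2}\ \le\ m(n,\gamma)\ \le\ \max\Big\{2,\ \frac{4(n-1)}{\gamma^2-1}\Big\}.
$$

The left inequality is immediate from (i). For the right one, apply (ii) to the least power of two $m\ge2$ with $m\ge 2(n-1)/(\gamma^2-1)$.

### Previous work

Eskenazis, Mendel and Naor proved that the corresponding scale for complete CAT(0) spaces has order $\sqrt n$. They announced that CBB(0) spaces have metric cotype 2 and asked for the optimal scale [EMN, Remark 16 and Question 17].

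Sun and Zhang [SZ] answered the question. They proved that $m(n,\gamma)\asymp n$ for every $\gamma>1$, and that $\max\{1,n/m\}\le K(n,m)\le e\lceil n/m\rceil$ for dyadic $m$. Theirs is the only earlier proof I know of. It quotes two theorems.

* The lower bound uses the theorem of Andoni, Naor and Neiman [ANN] that the square root of every finite metric embeds almost isometrically into the Wasserstein space $\mathcal P_2(\mathbb R^3)$. It also uses the fact that this space is CBB(0).
* The upper bound uses the inequality of Lang and Schroeder [LS]; see also [St]. Its usual proof goes through angle comparison and an approximate addition of vectors in the tangent cone (see [Y, Section 3]).

### What is new

The order of growth is due to [SZ]. The contribution here is the proof, which assumes neither of these theorems.

1. **The lower bound (Section 2)** is the main simplification. It uses no embedding theorem, optimal transport or approximation. It comes down to the inequality $|a|\le a^2$ for integers, and it shows that flat tori already force the linear scale.
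2. **The upper bound (Section 3)** keeps the doubling idea of [SZ], who credit a dyadic argument of Ohta. We express it as one inequality for one function on $\mathbb Z^n$ and finish with the triangle inequality. This gives the right order of $K(n,m)$ for all $n$ at once, without splitting the coordinates into blocks.
3. **The Lang–Schroeder inequality (Section 4)** is derived directly from (1), without angles or tangent cones. A reader content to quote it, as [SZ] do, needs only Sections 2 and 3.

## 2. The lower bound

Let $S=\{-1,0,1\}^n$, and consider the homomorphism
$$
\pi:\mathbb Z^S\to\mathbb Z_{2m}^n,\qquad \pi(a)=\sum_{s\in S}a_s\,s \pmod{2m}.
$$
It is onto, since $e_1,\dots,e_n\in S$. Its kernel $\Lambda$ contains $2m\mathbb Z^S$, so it is a full-rank lattice in the Euclidean space $\mathbb R^S$. The quotient $T=\mathbb R^S/\Lambda$ is a flat torus, hence CBB(0).

Each fibre $f(x)=\pi^{-1}(x)$ is a coset of $\Lambda$, that is, a point of $T$. By the definition of the quotient metric,
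$$
d\big(f(x+v),f(x)\big)^2=\min\Big\{\sum_{s\in S}a_s^2\ :\ a\in\mathbb Z^S,\ \pi(a)=v\Big\}.
$$
For $v=\varepsilon$ this is at most $1$, because $\varepsilon\in S$. For $v=me_j$ it is at least $m$. Indeed, $\pi(a)=me_j$ implies $\sum_s a_ss_j\equiv m\pmod{2m}$, so
$$
m\le\Big|\sum_s a_ss_j\Big|\le\sum_s|a_s|\le\sum_s a_s^2 .
$$
Thus (2) for this map forces $nm\le Km^2$, which proves (i). ∎

The torus defined by the relations of an abelian group is a standard object. For example, [Kr] uses it to embed abelian Cayley graphs into Hilbert space. Flat tori were used to prove nonembeddability results in [KN]. The squared distances $1$ and $m$ that we aim for are those that [SZ] obtain from [ANN].

## 3. The upper bound

We use the following lemma, which is proved in Section 4.

**Lemma** (Lang–Schroeder). *Let $Z,Z'$ be independent, identically distributed, finitely supported random points of a CBB(0) space $X$. Then for every $z\in X$,*
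$$
\mathbb E\,d(Z,Z')^2\le2\,\mathbb E\,d(Z,z)^2 .
$$

Fix $f:\mathbb Z_{2m}^n\to X$. Multiply vectors coordinatewise, and for $v\in\mathbb Z^n$ put
$$
\varphi(v)=\mathbb E_x\,d\big(f(x+v),f(x)\big)^2,\qquad \psi(v)=\mathbb E_\varepsilon\,\varphi(\varepsilon v).
$$
The expectation on the right of (2) is $\psi(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. Since $x$ is uniform, $\mathbb E_x\,d(f(x+u),f(x+v))^2=\varphi(u-v)$. In particular $\varphi$ is even.

Let $b$ be uniform on $\{0,1\}^n$. We claim that, for every $v\in\mathbb Z^n$ and every $j$,
$$
\mathbb E_b\,\psi(2bv)\le2\psi(v), \tag{3}
$$
$$
\varphi(2v_je_j)\le4\psi(v). \tag{4}
$$

For (3), fix $x$ and apply the Lemma to $Z=f(x+\varepsilon v)$ and $z=f(x)$. Averaging over $x$ gives $\mathbb E\,\varphi((\varepsilon-\varepsilon')v)\le2\psi(v)$, where $\varepsilon'$ is an independent copy of $\varepsilon$. This is (3), because $\varepsilon-\varepsilon'$ has the same law as $2\varepsilon b$ with $\varepsilon$ and $b$ independent.

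For (4), let $\tilde\varepsilon$ be $\varepsilon$ with its $j$-th sign reversed. Then $\varepsilon v-\tilde\varepsilon v=\pm2v_je_j$, so the triangle inequality gives $\varphi(2v_je_j)\le2\varphi(\varepsilon v)+2\varphi(\tilde\varepsilon v)$. Now average over $\varepsilon$.

Let $m=2^{r+1}$ with $r\ge0$. A product of $r$ independent copies of $b$ is the indicator $\mathbf 1_A$ of a random set $A\subseteq\{1,\dots,n\}$ that contains each $j$ independently with probability $p=2/m$. Applying (3) $r$ times, starting from $v=\mathbf 1$, therefore gives
$$
\mathbb E\,\psi\big(\tfrac m2\mathbf 1_A\big)\le\tfrac m2\,\psi(\mathbf 1).
$$
By (4), $\varphi(me_j)\le4\psi(\frac m2\mathbf 1_A)$ for every $j\in A$. Average this over $j\in A$ and take expectations, with an empty sum read as zero:
$$
2m\,\psi(\mathbf 1)\ \ge\ \mathbb E\sum_{j\in A}\frac{\varphi(me_j)}{|A|}
=\sum_{j=1}^n p\;\mathbb E\Big[\frac1{|A|}\,\Big|\,j\in A\Big]\varphi(me_j)
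\ \ge\ \frac{p}{1+(n-1)p}\sum_{j=1}^n\varphi(me_j). \tag{5}
$$
The last step is Jensen's inequality, since $|A|$ has conditional mean $1+(n-1)p$ given $j\in A$. As $p=2/m$, this is (2) with $K=1+2(n-1)/m$, which proves (ii). ∎

## 4. Proof of the Lemma

Write $|xy|=d(x,y)$. Let $g:[0,1]\to X$ be a constant-speed geodesic from $a$ to $b$, and let $y\in X$. By (1), the continuous function $t\mapsto|y\,g(t)|^2-t^2|ab|^2$ is midpoint concave, hence concave. Comparing it with its chord and discarding the term $t^2|ab|^2$ gives
$$
|y\,g(t)|^2-|ya|^2\ \ge\ t\big(|yb|^2-|ab|^2-|ya|^2\big). \tag{6}
$$

Fix $z,x_1,\dots,x_N\in X$ and put $c_{kl}=|x_kx_l|^2-|zx_k|^2-|zx_l|^2$. We first show that
$$
\sum_{1\le l\le k\le N}c_{kl}\le0. \tag{7}
$$

Given $t\in(0,1)$, start at $z_0=z$ and step towards $x_1,\dots,x_N$ in turn. That is, let $z_k$ be the point at time $t$ on a geodesic from $z_{k-1}$ to $x_k$. Since $|zz_k|\le(1+t)|zz_{k-1}|+t|zx_k|$, every $z_k$ lies within $O(t)$ of $z$. The implied constants here and below depend only on $N$ and the fixed points.

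Apply (6) to the $k$-th step with $y=x_l$. The right side is $tc_{kl}+O(t^2)$. Summing over $k=l,\dots,N$ gives
$$
|x_lz_N|^2-|x_lz_{l-1}|^2\ \ge\ t\sum_{k=l}^Nc_{kl}-O(t^2).
$$
Next apply (6) to the $l$-th step with $y=z_N$. Using the last display and $|z_Nz_{l-1}|^2=O(t^2)$, we get
$$
|z_Nz_l|^2-|z_Nz_{l-1}|^2\ \ge\ t\big(|x_lz_N|^2-|x_lz_{l-1}|^2-|z_Nz_{l-1}|^2\big)\ \ge\ t^2\sum_{k=l}^Nc_{kl}-O(t^3).
$$
Sum over $l=1,\dots,N$. The left side telescopes to $-|z_Nz|^2\le0$. Dividing by $t^2$ and letting $t\to0$ proves (7).

Finally, let $x_1,\dots,x_N$ be independent copies of $Z$ and take expectations in (7):
$$
\binom N2\Big(\mathbb E|ZZ'|^2-2\,\mathbb E|zZ|^2\Big)\ \le\ 2N\,\mathbb E|zZ|^2 .
$$
Divide by $\binom N2$ and let $N\to\infty$. This proves the Lemma and completes the proof of the Theorem. ∎

The sequence $(z_k)$ is a discrete gradient flow of the kind studied in [OP], but no result about such flows is used.

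## 5. Complements

These remarks are not needed for the Theorem. They recover the other estimates for $K(n,m)$ used in [SZ] and remove the restriction to dyadic scales.

**The constants of [SZ].** As observed there, the map $x\mapsto x_1$ into the circle $\mathbb R/2m\mathbb Z$ gives $K(n,m)\ge1$.

Now let $m$ be dyadic. By symmetry, the coefficient of $\varphi(me_j)$ in the middle of (5) is exactly $\mathbb P(A\neq\varnothing)/n=(1-(1-p)^n)/n$. With $u=n/m$, it follows that
$$
K(n,m)\le\frac{2u}{1-e^{-2u}}\le\frac{2\lceil u\rceil}{1-e^{-2}}<e\,\lceil n/m\rceil ,
$$
where we used that $2u/(1-e^{-2u})$ increases with $u$. Alternatively, applying (3) once more in place of (4), and keeping only the one-element sets, gives the bound $K(n,m)\le(1-1/m)^{1-n}$ of [SZ].

**All even scales.** Section 3 never used the relation between the length of the long increments and the period of $f$. So for any even $m$, any $f:\mathbb Z_{2m}^n\to X$ and $k=2,4,8,\dots$,
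$$
L(k):=\Big(\sum_{j=1}^n\varphi(ke_j)\Big)^{1/2}\le\big(k+\sqrt{2nk}\big)\,\psi(\mathbf 1)^{1/2}.
$$
The function $L$ is subadditive on the integers, by the triangle inequality and Minkowski's inequality. Write $m$ as a sum of distinct powers of two $k\ge2$. Their square roots add up to at most $\sqrt m/(1-2^{-1/2})$, so
$$
K(n,m)\le\big(1+5\sqrt{n/m}\big)^2 .
$$
Hence $K(n,m)\asymp1+n/m$ for every even $m$.

**A single space.** The lower bound in [SZ] holds in one fixed space. The same is true here: the pointed $\ell_2$-product of the countably many tori of Section 2 is CBB(0) and contains each of them isometrically.

## References

[ANN] A. Andoni, A. Naor and O. Neiman, *Snowflake universality of Wasserstein spaces*, Ann. Sci. Éc. Norm. Supér. (4) 51 (2018), 657–700.

[EMN] A. Eskenazis, M. Mendel and A. Naor, *Nonpositive curvature is not coarsely universal*, Invent. Math. 217 (2019), 833–886.

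[KN] S. Khot and A. Naor, *Nonembeddability theorems via Fourier analysis*, Math. Ann. 334 (2006), 821–852.

[Kr] C. Kravaris, *$L_1$ and $L_2$ embeddings of the symmetric group*, arXiv:2512.09226.

[LS] U. Lang and V. Schroeder, *Kirszbraun's theorem and metric spaces of bounded curvature*, Geom. Funct. Anal. 7 (1997), 535–560.

[MN] M. Mendel and A. Naor, *Metric cotype*, Ann. of Math. (2) 168 (2008), 247–298.

[OP] S. Ohta and M. Pálfia, *Discrete-time gradient flows and law of large numbers in Alexandrov spaces*, arXiv:1402.1629.

[St] K.-T. Sturm, *Metric spaces of lower bounded curvature*, Expo. Math. 17 (1999), 35–47.

[SZ] L. Sun and Y. Zhang, *The linear scale in metric cotype for Alexandrov spaces of nonnegative curvature*, arXiv:2609.08754.

[Y] T. Yokota, *A rigidity theorem in Alexandrov spaces with lower curvature bound*, Math. Ann. 353 (2012), 305–331.
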